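\documentclass[11pt]{amsart}

\usepackage{amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Borel treeability of surface group actions]{Free $C^1$ actions of surface groups on compact manifolds are Borel treeable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every free $C^1$ action of a closed hyperbolic surface group on a compact manifold is Borel treeable, as is the free part of every linear or projective action over a local field.
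For these actions, this removes the null set from a theorem of Conley--Gaboriau--Marks--Tucker-Drob; the case of arbitrary free Borel actions remains open.
The proof builds Borel one-ended spanning forests by repeatedly thinning the orbits of a free subgroup, using a local lemma for Lipschitz actions on doubling spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a \defn{surface group} we mean the fundamental group of a closed hyperbolic surface.
This article concerns the following question.

\begin{question}\label{q:main}
Given a free action of a surface group, can one put a tree on every orbit in a Borel way, with no exceptional orbits?
\end{question}

The difficulty lies in the last four words.
Conley--Gaboriau--Marks--Tucker-Drob \cite{CGMT} proved that such trees exist off a null set, for any prescribed Borel probability measure, thereby answering a question of Gaboriau \cite{Gab} for surface groups.
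Their construction depends on the measure, and it leaves open whether the null set is needed.
The Borel examples known to us from the literature have two sources.
One is hyperfiniteness, which holds for instance for the boundary action (see \cite{MS}).
The other is an equivariant map to the quotient of $\mathrm{Isom}(\mathbb{H}^2)$ by a virtually free lattice.
Neither applies to a basic example such as a surface subgroup of $\mathrm{SO}(3)$ (see \cite{BGSS}) acting on the sphere.

We answer Question~\ref{q:main} positively for differentiable actions on compact manifolds, and more generally in the following setting.

\begin{theorem}[Theorem~\ref{thm:surface}]\label{intr:surface}
Let a surface group act by Lipschitz maps on a compact doubling metric space, with amenable stabilizers.
Then the orbit equivalence relation is Borel treeable.
\end{theorem}

Here an equivalence relation on a standard Borel space is \defn{Borel treeable} if its classes are the connected components of an acyclic Borel graph (see \cite{JKL}); we apply the same term to an action generating it.
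A metric space is \defn{doubling} if every ball can be covered by a bounded number of balls of half the radius.
Compact Riemannian manifolds are doubling, and their $C^1$ diffeomorphisms are Lipschitz.
No measure appears in the theorem, and there is no Diophantine condition on how closely an orbit may return to itself.

For linear actions we can treat the \defn{free part}, i.e., the set of points with trivial stabilizer, whatever the other stabilizers may be.

\begin{corollary}[Corollary~\ref{cor:projective}]\label{intr:projective}
Let $V$ be a finite-dimensional vector space over a local field.
For every homomorphism from a surface group to $\mathrm{PGL}(V)$, the free part of the action on $\PP(V)$ is Borel treeable.
\end{corollary}

This covers linear and affine actions, and actions on spheres, Grassmannians and flag varieties.

We do not settle Question~\ref{q:main} for all free Borel actions.
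In particular, it remains open for the free part of the shift.
Remark~\ref{rmk:sharp} explains why our method cannot reach that case.

\subsection{One-ended forests, determinacy, and the local lemma}

In a tiling of the plane, deleting the edges crossed by a one-ended spanning forest of the dual graph leaves a spanning tree.
This observation from \cite{BLPS} is the basis of \cite{CGMT}, and we also use it.
The work lies in finding the forest, and for this we need no planarity.

\begin{theorem}[Theorem~\ref{thm:forest}]\label{intr:forest}
Let $\Gamma$ be a finitely generated group containing a nonabelian free subgroup.
Suppose $\Gamma$ acts by Lipschitz maps on a compact doubling metric space, with amenable stabilizers.
Then the Schreier graph of the action, for any finite generating set, has a Borel spanning subforest all of whose components are one-ended.
\end{theorem}

Such forests were constructed modulo null sets by Conley--Marks--Tucker-Drob \cite{CMT} and in \cite{CGMT}.
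Those constructions produce a decreasing sequence of increasingly sparse sets, each reachable from within the previous one, and discard the orbits that meet the intersection.
On a compact space one should expect this intersection to be nonempty.
We allow it to be nonempty, but arrange that it meets each orbit of a fixed group element at most once.
The exceptional orbits then carry disjoint rays, which yield a forest on them as well.

Some hypothesis on the action is necessary: Marks's determinacy argument \cite{Mar} implies that the free part of the shift of a nonabelian free group has no Borel one-ended spanning subforest.
The same method shows that the Lov\'asz local lemma has no general Borel version \cite{CJMST}.
Borel versions are known for graphs of subexponential growth \cite{CGMPT} and of finite asymptotic separation index \cite{BW}, but neither condition holds for a free probability-measure-preserving action of a nonabelian free group.
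We prove a version suited to our setting (Theorem~\ref{thm:lll}).
As in \cite{CGMPT}, all points in one cell of a finite partition share their random bits.
What makes this work here is that, for a suitable partition, each cell sees only exponentially many patterns on orbit balls of radius $R$, whereas the shift has doubly exponentially many.

\subsection{Proof outline}

Most of the argument takes place in a free subgroup $F=\langle a,b,c\rangle$.

\begin{enumerate}
\item We choose open sets whose boundaries are in general position along every orbit. A function computed from these sets by a local rule then takes few values near any given point (Section~\ref{sec:generic}).

\item Using the Lipschitz and doubling hypotheses, we find arbitrarily fine partitions with few patterns per cell, and deduce the local lemma (Section~\ref{sec:lll}).

\item Given a uniformly branching subforest of the $\langle b,c\rangle$-orbits and an integer $k\ge1$, we cut the forest into large finite clusters and select a sparse family of them by the local lemma. This gives a smaller uniformly branching forest that is disjoint from its own translate by $a^k$ (Section~\ref{sec:thinning}).

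\item We iterate over $k$. The nested forests give a one-ended forest on the orbits that miss their intersection, and rays in the direction of $a$ give one on the remaining orbits (Section~\ref{sec:forest}).

\item Planar duality turns the forest into a treeing (Section~\ref{sec:surface}).
\end{enumerate}

Section~\ref{sec:consequences} contains Corollary~\ref{intr:projective} and two further applications.

\section{Preliminaries}

\subsection{Graphs and escape functions}

Let $G$ be a locally finite Borel graph on a standard Borel space $W$.
We write $G|A$ for the subgraph induced on $A\subseteq W$.
The \defn{Schreier graph} of a group action, with respect to a finite generating set $S$, joins $x$ to $\sigma x$ whenever $\sigma\in S\cup S^{-1}$ and $\sigma x\ne x$.

\begin{definition}
A \defn{one-ended function} for $G$ is a map $f:W\to W$ such that $f(x)$ is always adjacent to $x$, and there is no infinite sequence $x_0,x_1,\dotsc$ with $f(x_{i+1})=x_i$ for all $i$.

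An \defn{escape function} for $G$ is a Borel map $h:W\to\N$ such that each $x$ is joined to some $y$ with $h(y)>h(x)$ by a path along which $h\ge h(x)$.
We call this an \defn{escaping path} from $x$.
\end{definition}

A one-ended function has no periodic points, and by K\H{o}nig's lemma each point has only finitely many iterated preimages.
Hence the edges $\{x,f(x)\}$ form a spanning forest with one-ended components.
The next lemma is a variant of arguments in \cite{CMT,CGMT}.

\begin{lemma}\label{lem:escape}
If $G$ has an escape function, then it has a Borel one-ended function.
\end{lemma}

\begin{proof}
Let $h$ be an escape function, and let $n(x)\ge1$ be the length of a shortest escaping path from $x$.
Let $Z$ be the set of $x$ from which there is an infinite path $x=x_0,x_1,\dotsc$ with $h(x_i)=h(x)$ and $n(x_i)=n(x)+i$ for all $i$.
It is Borel by K\H{o}nig's lemma.
For $x\in Z$, let $f(x)$ be the second vertex of such a path, so that $f(x)\in Z$.
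For $x\notin Z$, let $f(x)$ be the second vertex of a shortest escaping path.
We make these choices using a Borel linear order on $W$.

Suppose $f(x_{i+1})=x_i$ for all $i$.
Since $h\circ f\ge h$, after dropping finitely many terms we may assume that $h(x_i)$ is constant.
If all $x_i$ lie in $Z$, then $n(x_{i+1})=n(x_i)-1$ for all $i$, which is impossible.
If some $x_m\notin Z$, then $x_i\notin Z$ for all $i\ge m$, since $f(Z)\subseteq Z$.
So $n(x_{i+1})=n(x_i)+1$ for $i\ge m$, which shows that $x_m\in Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $F\le\Gamma$ be finitely generated groups, with Borel actions of $\Gamma$ on $W$ and of $F$ on $X$, and let $\pi:W\to X$ be Borel and $F$-equivariant.
If a Schreier graph of $F$ on $X$ has an escape function, then so does every Schreier graph of $\Gamma$ on $W$.
\end{lemma}

\begin{proof}
Paths lift along $\pi$, so composing with $\pi$ gives an escape function $h$ for the Schreier graph of $F$ on $W$.
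Let $G$ be a Schreier graph of $\Gamma$, and let $m$ bound the word lengths in $\Gamma$ of the generators of $F$.
Define $h'(x)$ to be the maximum of $h$ on the $G$-ball of radius $m$ around $x$.

Given $x$, take a $G$-geodesic to a point $y$ where this maximum is attained.
Then follow an escaping path for $h$ from $y$, replacing each step by a $G$-path of length at most $m$.
Every vertex visited is within distance $m$ of a point where $h\ge h(y)=h'(x)$, and at the last vertex $h'\ge h>h(y)$.
Thus $h'$ is an escape function for $G$.
\end{proof}

\subsection{Lipschitz actions on doubling spaces}\label{sec:standing}

The following data are fixed from here through Proposition~\ref{prop:escape}.

Let $F$ be the free group on $a,b,c$, and let $B_R\subseteq F$ be the set of elements of word length at most $R$, so that $|B_R|\le7^R$.
Let $F$ act on a compact doubling metric space $(X,\rho)$, with \emph{cyclic stabilizers}; the trivial group counts as cyclic.
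We assume that $a^{\pm1},b^{\pm1},c^{\pm1}$ act by $\lambda$-Lipschitz maps, where $\lambda\ge1$.
We write $Y\subseteq X$ for the free part, which is an invariant Borel set.

A set is \defn{$s$-separated} if its points are pairwise at distance at least $s$.
By the doubling property, there are integers $D,d\ge1$ such that for $0<s\le r$,
\begin{equation}\label{eq:doubling}
\text{an $s$-separated subset of a closed ball of radius $r$ has at most $D(r/s)^d$ points.}
\end{equation}
In particular, every Lipschitz image of $X$ in $\R^{d+1}$ is Lebesgue null.

We use two standard facts about $F$.
First, a left coset of a cyclic subgroup meets $B_R$ in at most $2R+1$ elements, because $\gamma^n$ has length at least $|n|$ when $\gamma\ne1$.
Second, the nontrivial elements of an infinite cyclic subgroup have a common axis in the Cayley tree, and they move a vertex at distance $n$ from this axis by more than $2n$.

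\subsection{The Lov\'asz local lemma}

We only need the finite form of the lemma.

\begin{lemma}[Erd\H{o}s--Lov\'asz; see {\cite[Corollary~5.1.2]{AS}}]\label{lem:finite-lll}
Consider finitely many events, each determined by some of a finite family of independent random variables.
Suppose each event has probability at most $p$ and shares a variable with at most $\Delta$ of the events, itself included.
If $ep\Delta\le1$, then with positive probability none of the events occurs.
\end{lemma}

\section{Open sets in general position along orbits}\label{sec:generic}

All sets in our construction will be computed from one countable family of open sets, which we now choose.
The argument is a form of the small boundary property of finite-dimensional systems, due to Kulesza \cite{Kul} and Lindenstrauss \cite{Lin}, and to Szab\'o \cite{Sza} for free actions of general countable groups.
We need a bound for all the boundaries together.

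\begin{lemma}\label{lem:generic}
There is a dense sequence $(\varphi_i)_{i\in\N}$ in $C(X,\R)$ such that, for each orbit $O\subseteq X$, at most $d$ pairs $(y,i)\in O\times\N$ satisfy $\varphi_i(y)=0$.
\end{lemma}

\begin{proof}
Dense sequences form a comeager subset of the Polish space $C(X,\R)^\N$, so it suffices to show that the second condition is comeager too.

Fix $\gamma_0,\dotsc,\gamma_d\in F$, indices $i_0,\dotsc,i_d\in\N$, and the closure $A$ of a member of a countable base of $X$, such that
\[
\gamma_jA\cap\gamma_{j'}A=\emptyset\quad\text{whenever $j\ne j'$ and $i_j=i_{j'}$}.
\]
Consider the condition that the map $\Phi:A\to\R^{d+1}$ given by $\Phi(x)=(\varphi_{i_j}(\gamma_jx))_{j\le d}$ omits $0$.
It is open, since $A$ is compact.
To see that it is dense, first approximate the functions $\varphi_{i_j}$ by Lipschitz ones.
Then $\Phi(A)$ is null, so there are arbitrarily small vectors $\tau\notin\Phi(A)$.
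Choose continuous functions $\beta_j:X\to[0,1]$, equal to $1$ on $\gamma_jA$ and to $0$ on $\gamma_{j'}A$ for all $j'\ne j$ with $i_{j'}=i_j$.
Subtracting $\tau_j\beta_j$ from $\varphi_{i_j}$, for each $j$, replaces $\Phi$ by $\Phi-\tau$, which omits $0$.

There are countably many such conditions.
If $(\gamma_jx,i_j)_{j\le d}$ are distinct pairs with $\varphi_{i_j}(\gamma_jx)=0$, then the condition for a small enough $A\ni x$ fails.
\end{proof}

Fix such a sequence, and call the open sets $U_i=\{\varphi_i>0\}$ \defn{basic}.
By density, whenever a closed set is contained in an open set, there is a basic set between the two.

\begin{definition}
Let $t\in\N$.
A function $\theta$ on $Y$ is \defn{$t$-local} if, for some $n$, the value $\theta(x)$ is determined by the truth values of the statements $\gamma x\in U_i$, for $\gamma\in B_t$ and $i\le n$.
A subset of $Y$ is $t$-local if its indicator function is.
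\defn{Local} means $t$-local for some $t$.
\end{definition}

Local functions are Borel and take finitely many values.
If $\theta$ is $t$-local, then any function of $(\theta(\gamma x))_{\gamma\in B_R}$ is $(t+R)$-local.
The bound in the next lemma does not depend on the number of basic sets involved.

\begin{lemma}\label{lem:few}
If $\theta$ is $t$-local, then there is $\delta>0$ such that $\theta$ takes at most $2^{d(2t+1)}$ values on each subset of $Y$ of diameter at most $\delta$.
\end{lemma}

\begin{proof}
Let $z\in X$.
For each $y\in Fz$, the set of $\gamma$ with $\gamma z=y$ is a left coset of a cyclic subgroup.
So at most $d(2t+1)$ pairs $(\gamma,i)\in B_t\times\N$ satisfy $\varphi_i(\gamma z)=0$.
Each of the finitely many other statements $\gamma x\in U_i$ on which $\theta$ depends has constant truth value near $z$.
Hence $\theta$ takes at most $2^{d(2t+1)}$ values on some neighborhood of $z$.
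Take $\delta$ smaller than a Lebesgue number of the resulting open cover of $X$.
\end{proof}

\section{A local lemma for Lipschitz actions}\label{sec:lll}

In this section we reduce constraint problems on $Y$ to finite ones.
Say that a set $K\subseteq X$ is \defn{$R$-free} if none of its points is fixed by a nontrivial element of $B_{2R}$.
Then $\gamma\mapsto\gamma x$ is injective on $B_R$ for each $x\in K$.
Given a function $q$ on $Y$, the \defn{$R$-name} of $x\in Y$ is the tuple
\[
q_R(x)=(q(\gamma x))_{\gamma\in B_R}.
\]

Our partitions are cut out by balls with random radii.
The combination of random radii with the local lemma follows the treatment of padded decompositions by Gupta--Krauthgamer--Lee \cite{GKL}.

\begin{proposition}\label{prop:names}
There is an integer $\kappa\ge1$, depending only on $D,d,\lambda$, with the following property.
Let $R\ge1$, let $K\subseteq X$ be compact and $R$-free, and let $\delta_0>0$.
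Then there is a $0$-local function $q$, with fibers of diameter at most $\delta_0$, such that the set of names $\mathcal N=\{q_R(x):x\in K\cap Y\}$ satisfies:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the entries of each name in $\mathcal N$ are distinct;
\item each name in $\mathcal N$ has an entry in common with at most $2^{\kappa R}$ names in $\mathcal N$, itself included.
\end{enumerate}
\end{proposition}

In (b), the common entry may occupy different positions in the two names.

\begin{proof}
By compactness, there is $0<\delta\le\delta_0/6$ such that
\begin{equation}\label{eq:apart}
\rho(\gamma x,\gamma'x)>6\delta\quad\text{for all $x\in K$ and distinct $\gamma,\gamma'\in B_R$}.
\end{equation}
Let $0<\eta\le1/2$, to be specified below.
Choose a maximal $\delta$-separated set $Q\subseteq X$ and a maximal $\eta\delta\lambda^{-R}$-separated set $P\subseteq K$.
Call $v\in Q$ \emph{relevant} to $y\in P$ if $\rho(\gamma y,v)\le3\delta$ for some $\gamma\in B_R$.
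Put $m=3^dD$.
By \eqref{eq:doubling}, each closed ball of radius $3\delta$ contains at most $m$ points of $Q$, so at most $7^Rm$ points are relevant to a given $y$.
Conversely, if $v$ is relevant to $y$, then $\rho(y,\gamma^{-1}v)\le3\delta\lambda^R$ for some $\gamma\in B_R$.
So a given $v$ is relevant to at most
\[
N=7^Rm(\lambda^{2R}/\eta)^d
\]
points of $P$.

Choose numbers $\tau_v\in[1,2]$, for $v\in Q$, independently and uniformly.
Call $\gamma\in B_R$ \emph{ambiguous} at $y\in P$ if
\[
|\rho(\gamma y,v)-\tau_v\delta|\le2\eta\delta\quad\text{for some }v\in Q.
\]
Only points $v$ within distance $3\delta$ of $\gamma y$ can witness this.
So this event has probability at most $4\eta m$, and by \eqref{eq:apart}, for fixed $y$ these events are independent as $\gamma$ varies.
The event that more than $d$ elements are ambiguous at $y$ therefore has probability at most $(4\eta m7^R)^{d+1}$.
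It is determined by the $\tau_v$ with $v$ relevant to $y$.
By Lemma~\ref{lem:finite-lll}, we can avoid these events for all $y\in P$, provided that
\[
e\,(4\eta m7^R)^{d+1}\cdot7^RmN\le1.
\]
The left side is at most $\eta\kappa_0^R$, for a constant $\kappa_0\ge2$ depending only on $D,d,\lambda$.
We take $\eta=\kappa_0^{-R}$, and fix numbers $\tau_v$ such that at most $d$ elements are ambiguous at each $y\in P$.

For each $v\in Q$, choose a basic set $V_v$ that contains the closed ball of radius $\tau_v\delta$ around $v$ and is contained in the open ball of radius $(\tau_v+\eta)\delta$.
These sets cover $X$ and have diameter at most $6\delta$.
Order $Q$ linearly, and let $q(x)$ be the first $v$ with $x\in V_v$.
Then $q$ is $0$-local, its fibers have diameter at most $\delta_0$, and (a) follows from \eqref{eq:apart}.

For (b), assign to each $x\in K\cap Y$ a point $y\in P$ with $\rho(x,y)<\eta\delta\lambda^{-R}$.
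Then $\rho(\gamma x,\gamma y)<\eta\delta$ for all $\gamma\in B_R$.
Hence $q(\gamma x)$ is within distance $3\delta$ of $\gamma y$, so it is relevant to $y$, and there are at most $m$ possibilities for it.
If $\gamma$ is not ambiguous at $y$, then for each $v$ we have $\gamma x\in V_v$ if and only if $\rho(\gamma y,v)<\tau_v\delta$, so $q(\gamma x)$ is determined by $y$.
The points assigned to $y$ thus have at most $m^d$ different names.
It follows that each $v\in Q$ occurs in at most $m^dN$ names in $\mathcal N$, and each name has an entry in common with at most $7^Rm^dN$ names.
By the choice of $\eta$, this number is at most $2^{\kappa R}$ for a suitable $\kappa$.
\end{proof}

\begin{corollary}\label{cor:coloring}
Let $R\ge1$, and let $K\subseteq X$ be compact and $R$-free.
There is an $R$-local function $\chi:Y\to\{0,1\}^{\kappa R}$ such that $\chi(x)\ne\chi(\gamma x)$ whenever $1\ne\gamma\in B_R$ and $x,\gamma x\in K\cap Y$.
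\end{corollary}

\begin{proof}
Take $q$ from Proposition~\ref{prop:names}.
By (b), we can color $\mathcal N$ greedily with $2^{\kappa R}$ colors so that distinct names with a common entry get distinct colors.
Color the names outside $\mathcal N$ arbitrarily, and let $\chi(x)$ be the color of $q_R(x)$.
For $x$ and $\gamma$ as in the statement, the names of $x$ and $\gamma x$ share the entry $q(\gamma x)$, and they are distinct since $q(x)\ne q(\gamma x)$.
\end{proof}

\begin{theorem}\label{thm:lll}
Let $R\ge1$, let $K\subseteq X$ be compact and $R$-free, and let $\theta$ be a $t$-local function.
Give $\{0,1\}^{B_R}$ the product measure in which each coordinate equals $1$ with probability $\eps$.
For each value $u$ of $\theta$, let $\mathcal B_u\subseteq\{0,1\}^{B_R}$ have measure at most $p$, where
\begin{equation}\label{eq:lll}
e\,p\,2^{\kappa R+d(2t+1)}\le1.
\end{equation}
Then there is a $0$-local function $\omega:Y\to\{0,1\}$ such that $\omega_R(x)\notin\mathcal B_{\theta(x)}$ for all $x\in K\cap Y$.
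\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:names}, with $\delta_0$ given by Lemma~\ref{lem:few} for $\theta$, to obtain $q:Y\to Q$ with $Q$ finite.
Choose $\xi:Q\to\{0,1\}$ at random, with independent values that equal $1$ with probability $\eps$.
For each of the finitely many pairs $(\nu,u)$ of the form $(q_R(x),\theta(x))$ with $x\in K\cap Y$, consider the event $\xi\circ\nu\in\mathcal B_u$.
It has probability at most $p$, since the entries of $\nu$ are distinct.

The points with a given name lie in one fiber of $q$, so each name is paired with at most $2^{d(2t+1)}$ values $u$.
Each event therefore shares a variable with at most $2^{\kappa R+d(2t+1)}$ events.
By Lemma~\ref{lem:finite-lll}, some $\xi$ avoids them all, and we take $\omega=\xi\circ q$.
\end{proof}

\section{Thinning branching forests}\label{sec:thinning}

Let $T$ be the Schreier graph of $\langle b,c\rangle$ on $Y$ with respect to $\{b,c\}$.
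It is a $4$-regular forest.

\begin{definition}
A set $L\subseteq Y$ is \defn{$\ell$-branching} if every vertex of $T|L$ has degree at least $2$, and every simple path with $\ell$ vertices in $T|L$ contains a vertex whose degree in $T|L$ is at least $3$.
It is \defn{branching} if it is $\ell$-branching for some $\ell\ge1$.
\end{definition}

If $L$ is $\ell$-branching, then every sphere of radius $j\ell$ in $T|L$ has at least $2^j$ vertices.
Indeed, each vertex at distance $i\ell$ from the center has at least two descendants at distance $(i+1)\ell$.

The following is the main step of the proof.

\begin{theorem}\label{thm:thinning}
Let $L\subseteq Y$ be local and branching, and let $k\ge1$.
Then there is a local branching set $L'\subseteq L$ that meets every component of $T|L$ and satisfies $L'\cap a^kL'=\emptyset$.
\end{theorem}

Theorem~\ref{thm:lll} gives no control near the fixed points of short words, so we must route around them.
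This is possible because, along an orbit, they stay close to a line.

\begin{lemma}\label{lem:tripod}
For each $R\ge1$ there is a basic set $U$ such that $X\setminus U$ is $R$-free and the following holds.
If $\gamma_1,\gamma_2,\gamma_3\in F$ are reduced words with distinct rightmost letters and with lengths in $(R,5R]$, then no $x\in X$ has $\gamma_1x,\gamma_2x,\gamma_3x\in U$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed set of points fixed by a nontrivial element of $B_{2R}$.
Suppose $\gamma_ix\in Z$ for $i=1,2,3$.
Then $x$ is fixed by elements $\gamma_i^{-1}\sigma_i\gamma_i$ with $1\ne\sigma_i\in B_{2R}$.
As the stabilizer of $x$ is cyclic, these elements have a common axis in the Cayley tree.
The $i$th one moves the vertex $\gamma_i^{-1}$ by at most $2R$, so each $\gamma_i^{-1}$ is within distance $R$ of the axis.
But these three vertices lie in different branches at the identity, at distance more than $R$ from it, and a line meets at most two of those branches.
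This is a contradiction.

Thus $\bigcap_i\gamma_i^{-1}Z=\emptyset$ for each of the finitely many triples in question.
By compactness, the same holds for some open neighborhood of $Z$.
Let $U$ be a basic set between $Z$ and this neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thinning}]
Suppose $L$ is $t_0$-local and $\ell$-branching.
Let $j\ge4$ be an integer, which we will take to be large, and put
\[
r=j\ell,\qquad n=2\kappa r,\qquad s=2rn,\qquad R=4s+k+1,\qquad \eps=\frac1{8(s+1)}.
\]
Let $U$ be given by Lemma~\ref{lem:tripod} for this $R$, and put $K=X\setminus U$.
Write $H=T|L$ and $H_0=T|(L\setminus U)$.

We first partition $L\setminus U$ into finite subtrees, using the ruling set construction of Awerbuch--Goldberg--Luby--Plotkin \cite{AGLP}.
Since $K$ is compact and $2r$-free, Corollary~\ref{cor:coloring} gives a $2r$-local function $\chi:Y\to\{0,1\}^n$ that separates distinct points at $H_0$-distance at most $2r$.
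Let $M_0=L\setminus U$.
For $1\le i\le n$, obtain $M_i$ from $M_{i-1}$ by removing each point whose $i$th bit is $1$ and which is within $H_0$-distance $2r$ of a point of $M_{i-1}$ whose $i$th bit is $0$.
Call the points of $M=M_n$ \emph{centers}.
Distinct centers are at $H_0$-distance more than $2r$, since otherwise they would differ in some bit and one of them would have been removed.
Each point of $M_{i-1}$ is within $H_0$-distance $2r$ of $M_i$, so each point of $L\setminus U$ is within $H_0$-distance $s$ of a center.

Let each $x\in(L\setminus U)\setminus M$ point to an $H_0$-neighbor that is closer to $M$ in $H_0$, taking the first one in the list $bx,b^{-1}x,cx,c^{-1}x$.
Following the pointers leads to a nearest center in at most $s$ steps.
The \emph{cluster} of a center consists of the points that lead to it.
It is a subtree of $H_0$ of diameter at most $2s$, and it contains the $H_0$-ball of radius $r$ around its center.

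Call a cluster \emph{safe} if no point of $L\cap U$ is within $H$-distance $R$ of it.
An \emph{exit} of a safe cluster $C$ is an edge of $H$ with exactly one endpoint in $C$.
The other endpoint of an exit $e$ is not in $U$, so it lies in a cluster $C_e$.
Since $H$ is a forest, distinct exits lead to distinct clusters.

\begin{claim}\label{cl:exits}
A safe cluster has at least $2^j$ exits, of which at most two lead to unsafe clusters.
\end{claim}

\begin{proof}[Proof of Claim]
A safe cluster $C$ contains the $H$-ball of radius $r$ around its center.
From each of the at least $2^j$ vertices on the boundary sphere of this ball, there is a ray in $H$ leading away from the center.
These rays leave $C$ through distinct exits.

Suppose three exits $e_1,e_2,e_3$ lead to unsafe clusters, and choose $u_i\in L\cap U$ within distance $R$ of $C_{e_i}$.
Since $u_i$ is at distance more than $R$ from $C$, the edge $e_i$ separates it from $C$.
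So the median $w$ of $u_1,u_2,u_3$ in $H$ lies in $C$, and the $u_i$ lie in three different branches at $w$.
Their distances from $w$ are greater than $R$ and at most $4s+1+R\le2R$.
This contradicts Lemma~\ref{lem:tripod}.
\end{proof}

\begin{claim}\label{cl:safe}
Every component of $H$ contains a safe cluster.
\end{claim}

\begin{proof}[Proof of Claim]
Choose a vertex $w$ of degree at least $3$ in the component, and vertices $x_1,x_2,x_3$ at distance $3R$ from $w$ in different branches.
Suppose each $x_i$ were within $H$-distance $R+2s<2R$ of a point of $L\cap U$.
These three points would lie in different branches at $w$, at distances in $(R,5R)$ from it, contradicting Lemma~\ref{lem:tripod}.
So some $x_i$ has no point of $L\cap U$ within distance $R+2s$, and its cluster is safe.
\end{proof}

Now consider an arbitrary function $\omega:Y\to\{0,1\}$.
Call a cluster \emph{selected} if $\omega$ equals $1$ at its center, and call a point $x$ \emph{blocked} if $a^kx$ lies in a selected cluster.
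For a safe cluster $C$ with an exit $e$, we say that:
\begin{itemize}
\item $e$ is \emph{clear in $C$} if there is no blocked point on the path from the center of $C$ to the endpoint of $e$ in $C$;
\item $C$ is \emph{good} if it is selected and at least half of its exits are clear in $C$;
\item $e$ is \emph{welcome} if $C_e$ is safe and good, and $e$ is clear in $C_e$.
\end{itemize}
Let $\mathcal E(C)$ be the set of exits that are clear in $C$ if $C$ is good, and the set of all exits of $C$ otherwise.
We will choose $\omega$ so that every safe cluster $C$ satisfies the requirement
\begin{equation}\label{eq:requirement}
\text{at least three exits in $\mathcal E(C)$ are welcome.}
\end{equation}

\begin{claim}\label{cl:probability}
Let $C$ be a safe cluster.
If the clusters in its $F$-orbit are selected independently with probability $\eps$, then \eqref{eq:requirement} fails for $C$ with probability at most $p=3\exp(-2^{j-4}\eps)$.
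\end{claim}

\begin{proof}[Proof of Claim]
Let $O$ be the $\langle b,c\rangle$-orbit containing $C$.
For a cluster $C'\subseteq O$, let $\mathcal V(C')$ consist of $C'$ and all clusters that meet $a^kC'$.
Since $F=\langle a\rangle*\langle b,c\rangle$ acts freely on $Y$, the points $a^kx$, for $x\in O$, lie in pairwise distinct $\langle b,c\rangle$-orbits, none of which is $O$.
Hence the sets $\mathcal V(C')$ are pairwise disjoint, and whether $C'$ is selected is independent of which of its points are blocked.

Let $C'\subseteq O$ be safe.
Each point is blocked with probability at most $\eps$, so each exit fails to be clear in $C'$ with probability at most $(s+1)\eps=1/8$.
By Markov's inequality, the probability that more than half of the exits fail to be clear is at most $1/4$.
It follows that an exit $e$ of $C$ leading to a safe cluster is welcome with probability at least
\[
\eps\,(1-\tfrac18-\tfrac14)\ge\eps/2.
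\]
This event depends only on the selections in $\mathcal V(C_e)$.

Condition on the selections in $\mathcal V(C)$, which determine $\mathcal E(C)$.
By Claim~\ref{cl:exits}, at least $2^{j-1}-2\ge3\cdot2^{j-3}$ exits in $\mathcal E(C)$ lead to safe clusters.
Choose three disjoint groups of $2^{j-3}$ such exits.
These exits are welcome independently, so a given group contains no welcome exit with probability at most $(1-\eps/2)^{2^{j-3}}\le\exp(-2^{j-4}\eps)$.
\end{proof}

We check that Theorem~\ref{thm:lll} applies.
For $x\in Y$, let $\psi(x)$ record which of $L,U,M$ contain $x$, and the generator along which $x$ points, if any.
Each of the $n$ rounds defining $M$ looks to distance $2r$, and the pointers look to distance $s+1$.
So $\psi$ is $(t_0+2r+2s+1)$-local, and its $2R$-name $\theta=\psi_{2R}$ is $t$-local for
\[
t=t_0+2r+2s+1+2R.
\]
The value $\theta(x)$ determines whether $x$ is the center of a safe cluster $C$.
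If it is, then $x\in K$, the cluster $C$ and its neighbors $C_e$ lie in $B_{3s+1}x$, and the centers of all clusters in $\mathcal V(C)$ and in the $\mathcal V(C_e)$ lie in $B_Rx$.
Moreover, $\theta(x)$ determines the positions relative to $x$ of $C$, of its neighbors and their exits, and of the center governing whether each of their points is blocked.
It also determines which neighbors are safe.
Thus the failure of \eqref{eq:requirement} for $C$ has the form $\omega_R(x)\in\mathcal B_{\theta(x)}$, where $\mathcal B_{\theta(x)}$ has measure at most $p$ by Claim~\ref{cl:probability}.
For all other values $u$ of $\theta$, put $\mathcal B_u=\emptyset$.

As $j\to\infty$, the quantities $R$, $t$ and $1/\eps$ are $O(j^2)$, so $\log(1/p)$ grows exponentially in $j$.
Hence \eqref{eq:lll} holds when $j$ is large.
We obtain a local function $\omega$ for which every safe cluster satisfies \eqref{eq:requirement}.

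Call an edge between two good clusters \emph{open} if it is clear in both.
By \eqref{eq:requirement}, each good cluster $C$ has at least three open exits.
Let $C^*$ be the smallest subtree of $C$ containing their endpoints in $C$, and let $L'$ be the union of the sets $C^*$.
Membership in $L'$ is determined by $\psi$ and $\omega$ on a ball of bounded radius, so $L'$ is local.
We verify the remaining properties.

\begin{itemize}
\item By Claim~\ref{cl:safe} and \eqref{eq:requirement}, every component of $H$ contains a good cluster, and hence meets $L'$.

\item Each $C^*$ lies in the union of the paths from the center of $C$ to its open exits, so no point of $L'$ is blocked.
Since $L'$ is contained in the union of the selected clusters, this gives $L'\cap a^kL'=\emptyset$.

\item Every open edge belongs to $T|L'$.
Either $C^*$ is a single vertex incident to at least three open edges, or each of its leaves is incident to an open edge.
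So all degrees in $T|L'$ are at least $2$.
A simple path with $4s+3$ vertices in $T|L'$ meets at least three clusters, so it enters and leaves some $C^*$.
If all its vertices in $C^*$ had degree $2$, then they would form the whole of the connected set $C^*$, and $C$ would have at most two open exits.
Thus $L'$ is $(4s+3)$-branching.\qedhere
\end{itemize}
\end{proof}

\section{One-ended spanning forests}\label{sec:forest}

We now iterate Theorem~\ref{thm:thinning}.

\begin{proposition}\label{prop:escape}
For an action of $F$ on $X$ as in Section~\ref{sec:standing}, the Schreier graph with respect to $\{a,b,c\}$ has an escape function.
\end{proposition}

\begin{proof}
The set $L_0=Y$ is local and branching.
By Theorem~\ref{thm:thinning}, there are Borel sets $L_0\supseteq L_1\supseteq\dotsb$ such that, for each $k\ge1$, the set $L_k$ meets every component of $T|L_{k-1}$ and $L_k\cap a^kL_k=\emptyset$.
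The intersection $L_\infty=\bigcap_kL_k$ therefore meets each $\langle a\rangle$-orbit at most once.
We define $h$ separately on three invariant Borel sets that partition $X$.

On $Y\setminus FL_\infty$, let $h(x)$ be the largest $k$ with $x\in L_k$.
A path in $T|L_k$ from $x$ to $L_{k+1}$ is then an escaping path.

On $FL_\infty$, put $h(a^ny)=n$ for $y\in L_\infty$ and $n\ge1$, and put $h=0$ elsewhere.
This is well defined by the property of $L_\infty$ just noted.
If $h(x)\ge1$, then $h(ax)>h(x)$.
If $h(x)=0$, then any path from $x$ to $aL_\infty$ is escaping.

On $X\setminus Y$, let $h(x)$ be the word length of a generator $\gamma$ of the stabilizer of $x$.
There is a letter $\sigma$ for which the word $\sigma\gamma\sigma^{-1}$ is reduced, and then $h(\sigma x)=h(x)+2$.
\end{proof}

Since escape functions pull back, it is enough to have such an action as a factor of the action of a subgroup.

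\begin{definition}
A Borel action of a countable group $\Gamma$ on a standard Borel space $W$ is \defn{admissible} if there are a nonabelian free subgroup $F\le\Gamma$, an action of $F$ by Lipschitz maps with cyclic stabilizers on a compact doubling space $X$, and an $F$-equivariant Borel map $W\to X$.
\end{definition}

Amenable subgroups of free groups are cyclic, so the actions in Theorem~\ref{intr:forest} are admissible, as are their restrictions to invariant Borel sets.

\begin{theorem}\label{thm:forest}
Every Schreier graph of an admissible action of a finitely generated group has a Borel one-ended function, and hence a Borel spanning subforest with one-ended components.
\end{theorem}

\begin{proof}
Passing to a subgroup, we may assume that the free group witnessing admissibility has rank $3$.
Now apply Proposition~\ref{prop:escape}, Lemma~\ref{lem:transfer} and Lemma~\ref{lem:escape}.
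\end{proof}

\section{Treeing actions of surface groups}\label{sec:surface}

The remaining step is the duality argument of \cite{BLPS,CGMT}, which we include to show that it discards no orbits.

\begin{theorem}\label{thm:surface}
Let $\Gamma$ be a surface group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every free admissible action of $\Gamma$ is Borel treeable.
\item Every action of $\Gamma$ by Lipschitz maps on a compact doubling space, with amenable stabilizers, is Borel treeable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The standard cell structure on the surface lifts to a tiling of the plane by polygons.
The group $\Gamma$ acts freely on the cells of this tiling, and transitively on its vertices and on its faces.
Given a free admissible action on $W$, consider the orbits of the diagonal action of $\Gamma$ on pairs consisting of a cell and a point of $W$.
They form a Borel complex with one copy of the tiling for each orbit in $W$.
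Fixing a base vertex and a base face identifies both its vertex set and its face set with $W$.
Under these identifications, its $1$-skeleton and its dual graph are Schreier graphs of the action.

By Theorem~\ref{thm:forest}, the dual graph has a Borel one-ended function $f$.
For each face $x$, let $e(x)$ be the edge between $x$ and $f(x)$.
Delete all the edges $e(x)$ from the $1$-skeleton.
We claim that the remaining Borel graph is a spanning tree in each copy of the tiling.

A simple cycle in the $1$-skeleton encloses a finite nonempty set of faces.
Forward $f$-orbits are infinite, so there is a face $x$ inside the cycle with $f(x)$ outside.
The deleted edge $e(x)$ then lies on the cycle.
Hence the remaining graph is acyclic.

Given a face $x$, let $A$ be the finite set consisting of $x$ and its iterated $f$-preimages.
The boundary of $A$ modulo $2$ is a finite graph with even degrees, and it contains $e(x)$.
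It contains no other deleted edge, since for $y\ne x$ we have $y\in A$ if and only if $f(y)\in A$.
So the endpoints of $e(x)$ are joined by a path of remaining edges.
This proves the claim.

(b) The free part is Borel treeable by (a).
Every other point has infinite cyclic stabilizer, since amenable subgroups of $\Gamma$ are cyclic.
Choose a representative of each conjugacy class of infinite cyclic subgroups of $\Gamma$.
Each has finite index in its normalizer.
So the Borel set of points whose stabilizer is one of these representatives meets every non-free orbit in a finite nonempty set.
Take the least point of each such finite set in a Borel linear order, and join it to every other point of its orbit.
This gives a Borel treeing of the non-free part.
\end{proof}

\section{Some consequences}\label{sec:consequences}

\subsection{Projective actions}

The projective space of a finite-dimensional vector space over a local field is compact and doubling in its usual metric, and projective transformations are Lipschitz.
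Stabilizers may be large, but this can be remedied by passing to a subgroup and a quotient space.

\begin{corollary}\label{cor:projective}
Let $V$ be a finite-dimensional vector space over a local field, let $\Gamma$ be a countable group containing a nonabelian free subgroup, and let $\Gamma\to\mathrm{PGL}(V)$ be a homomorphism.
Then the action of $\Gamma$ on the free part of $\PP(V)$ is admissible.
In particular, it is Borel treeable if $\Gamma$ is a surface group.
\end{corollary}

\begin{proof}
Choose a nonabelian free subgroup of $\Gamma$, and lift its projective action to a linear action on $V$.
Among its nonabelian subgroups, choose $F$ so that the space $V^F$ of fixed vectors has maximal dimension.
Then every nonabelian subgroup of $F$ has the same fixed vectors as $F$.
The free part of $\PP(V)$ is disjoint from $\PP(V^F)$, so it maps $F$-equivariantly to $X=\PP(V/V^F)$.

It remains to see that $F$ acts on $X$ with cyclic stabilizers.
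Otherwise, some nonabelian subgroup $\Lambda\le F$ preserves the line spanned by $v+V^F$, where $v\notin V^F$.
Its commutator subgroup $\Lambda'$ then fixes $v+V^F$, and $\gamma\mapsto\gamma v-v$ is a homomorphism from $\Lambda'$ to the abelian group $V^F$.
Hence the second commutator subgroup $\Lambda''$ fixes $v$.
But $\Lambda''$ is nonabelian, so $v\in V^F$, a contradiction.
\end{proof}

\subsection{Finite extensions}

Chen--Tserunyan--Tucker-Drob \cite{CTT} proved that a countable Borel equivalence relation is Borel treeable whenever it has a Borel treeable subrelation of finite index.
Applying this to the orbit relation of a finite index subgroup extends Theorem~\ref{thm:surface}(b) to all cocompact Fuchsian groups, including the hyperbolic triangle groups.

\begin{corollary}
Let $\Gamma$ contain a surface group with finite index.
Every action of $\Gamma$ by Lipschitz maps on a compact doubling space, with amenable stabilizers, is Borel treeable.
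\end{corollary}

\subsection{Colorings, and the limits of the method}

As observed in \cite{CMT}, a one-ended function saves one color in the greedy algorithm.

\begin{corollary}\label{cor:brooks}
The Schreier graph of an admissible action, with respect to a finite symmetric generating set $S$, has a Borel proper coloring with $|S|$ colors.
\end{corollary}

\begin{proof}
Let $f$ be a Borel one-ended function, and let $W_n$ be the set of points whose tree of iterated preimages has height $n$.
By \cite{KST}, each $W_n$ can be partitioned into finitely many Borel independent sets.
Color these sets one at a time, in order of increasing $n$, giving each point the least color not yet used on its neighbors.
When $x$ is colored, its neighbor $f(x)$ is still uncolored, so at most $|S|-1$ colors are excluded.
\end{proof}

\begin{remark}\label{rmk:sharp}
Neither ``Lipschitz'' nor ``doubling'' can be dropped from Theorem~\ref{intr:forest}, even for free continuous actions.
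Marks \cite{Mar} constructed a free Borel action of the free group $F_2$ whose $4$-regular Schreier graph has no Borel $4$-coloring.
By Seward--Tucker-Drob \cite{ST}, this action has an equivariant Borel map to a compact subshift $X\subseteq\{0,1\}^{F_2}$ on which $F_2$ acts freely.
So the Schreier graph of $X$ has no Borel $4$-coloring, and by the proof of Corollary~\ref{cor:brooks} it has no Borel one-ended spanning subforest.
Yet the action is Lipschitz for the usual metric on $X$, and an embedding of $X$ in $\R$ gives another compatible metric that is doubling.

Our treeings come from forests built within the orbits of a free subgroup.
Marks's example shows that such forests need not exist, so a positive answer to Question~\ref{q:main} for all free Borel actions would require a different source of them.
\end{remark}

\end{document}
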